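\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\GenR}{\widetilde\R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{definition}
\newtheorem*{df}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A direct proof of saturation in Colombeau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the saturation principle of Oberguggenberger and Vernaeve
for internal subsets of Colombeau spaces directly from the definitions.
A common point of the sets is found by a single maximal choice, made
separately for each value of the parameter $\eps$.
\end{abstract}

\section{Introduction}
Let $E$ be a locally convex space with a countable base of
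neighborhoods of $0$. The Colombeau space $\Gen_E$ consists of the nets
$(x_\eps)_\eps$ in $E$ of moderate growth as $\eps\to0$, taken modulo
negligible nets \cite{Colombeau, Garetto}. A net $(A_\eps)_\eps$ of
subsets of $E$ determines an {\em internal} subset of $\Gen_E$, formed
by the classes of the moderate nets with $x_\eps\in A_\eps$ for small
$\eps$. As in nonstandard analysis, such sets obey a {\em saturation
principle}: a decreasing sequence of non-empty internal sets has a
common point, provided that the $n$-th seminorm is bounded on the
$n$-th set.

This principle is due to Oberguggenberger and Vernaeve
\cite[Thm.~3.10]{OV}, who used it to construct mollifiers and to
recover completeness theorems of Garetto \cite{Garetto} and Mayerhofer
\cite{Mayerhofer}. Their proof has two stages. First, a diagonal
construction yields a criterion for membership of an internal set in
terms of the distances from $x_\eps$ to $A_\eps$
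\cite[Prop.~3.1]{OV}. A second diagonal construction then glues
together representatives of a sequence of points along thresholds
$\eps_n\to0$. The criterion is applied once to find the thresholds and
once more to verify the result. Vernaeve \cite{Vernaeve} later proved a
saturation principle for nets identified when they agree for small
$\eps$, again by gluing along thresholds.

Our aim is to prove the theorem, under the same hypotheses, in one
stage. We let a single integer $n$ prescribe how many of the sets a
point of $E$ has to approximate, in which seminorm, and to what
accuracy. For each $\eps$ we take a point for which $n\le1/\eps$ is as
large as possible. The same choice delivers the common point and a
representative of it in each of the sets. The membership criterion and
both gluing constructions are therefore not needed, and no auxiliary
result takes their place.

The ingredients have been used before. Selecting a point in the last
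non-empty finite intersection is the classical proof that ultrapowers
are countably saturated, see e.\,g.\ \cite{Lindstrom} or
\cite[Sect.~4]{Todorov}. Thickened sets, and seminorms whose index grows
as $\eps\to0$, occur in the study of inclusions and intersections in
\cite[Thms.~3.8 and 3.9]{OV}. What we add is the observation that the
classical selection, applied to suitably thickened sets, already proves
the whole theorem. The proof is in Section~\ref{sec:saturation}, and
Section~\ref{sec:application} contains a short application to
completeness.

\section{Notations}
Throughout, $\N=\{1,2,\dots\}$, and the topology of $E$ is generated by
seminorms $p_1\le p_2\le\cdots$. Nets are indexed by $\eps\in(0,1)$, and
`for small $\eps$' means for all $\eps$ in some interval $(0,\eta)$.
A net $(x_\eps)_\eps$ in $E$ is called
\begin{align*}
&\text{{\em moderate} if}
 &&(\forall i\in\N)(\exists M\in\N)
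   (p_i(x_\eps)\le\eps^{-M}\text{ for small }\eps),\\
&\text{{\em negligible} if}
 &&(\forall i\in\N)(\forall m\in\N)
   (p_i(x_\eps)\le\eps^{m}\text{ for small }\eps).
\end{align*}
The quotient of the moderate nets by the negligible ones is $\Gen_E$,
and $[(x_\eps)_\eps]$ stands for the class of $(x_\eps)_\eps$. We write
$\GenR=\Gen_\R$, $\alpha^t=[(\eps^t)_\eps]\in\GenR$ and
$p_i([(x_\eps)_\eps])=[(p_i(x_\eps))_\eps]\in\GenR$.

For $r,s\in\GenR$, the relation $r\le s$ means that some
representatives satisfy $r_\eps\le s_\eps$ for all $\eps$. Arbitrary
representatives then satisfy $r_\eps\le s_\eps+\eps^m$ for small
$\eps$, for each $m\ge0$.

\section{Saturation}\label{sec:saturation}
\begin{df}
Given subsets $A_\eps\subseteq E$, we denote by $[(A_\eps)_\eps]$ the set
of all $u\in\Gen_E$ having a representative $(a_\eps)_\eps$ with
$a_\eps\in A_\eps$ for small $\eps$. Sets of this form are called
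{\em internal}.
\end{df}

\begin{thm}[Saturation]\label{thm:saturation}
Let $A_1\supseteq A_2\supseteq\cdots$ be non-empty internal subsets of
$\Gen_E$. Assume that for each $k\in\N$ there is a real number $t_k>0$
with $p_k(u)\le\alpha^{-t_k}$ for all $u\in A_k$. Then
$\bigcap_{k\in\N}A_k\ne\emptyset$.
\end{thm}
\begin{proof}
Write $A_k=[(A_{k,\eps})_\eps]$. Put $C_{0,\eps}=E$ and, for $n\in\N$,
\[
U_{n,\eps}=\{z\in E: p_n(z)\le\eps^n\},\quad
C_{n,\eps}=\bigcap_{k=1}^n
\{x\in A_{k,\eps}+U_{n,\eps}: p_k(x)\le\eps^{-t_k}+1\}.
\]
For each $\eps$, let $n_\eps$ be the largest integer $n\in[0,1/\eps]$
with $C_{n,\eps}\ne\emptyset$, and choose $x_\eps\in C_{n_\eps,\eps}$.

Fix $n\in\N$ and take $u=[(u_\eps)_\eps]\in A_n$. For each $k\le n$ we
have $u\in A_k$, so for small $\eps$, both
$u_\eps\in A_{k,\eps}+U_{n,\eps}$ (two representatives of $u$ differ by
a negligible net) and $p_k(u_\eps)\le\eps^{-t_k}+1$. Hence
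$u_\eps\in C_{n,\eps}$, and so $n_\eps\ge n$, for small $\eps$. Thus
$n_\eps\to\infty$ as $\eps\to0$.

Now fix $k\in\N$. For small $\eps$ we have $k\le n_\eps$, and therefore
\[
p_k(x_\eps)\le\eps^{-t_k}+1,\qquad
x_\eps-z_\eps\in A_{k,\eps}\ \text{ for some }z_\eps\in U_{n_\eps,\eps};
\]
for the other $\eps$, set $z_\eps=0$. Since $k$ is arbitrary, the
inequality shows that $(x_\eps)_\eps$ is moderate. The net
$(z_\eps)_\eps$ is negligible, because
$p_i(z_\eps)\le p_{n_\eps}(z_\eps)\le\eps^{n_\eps}\le\eps^m$ whenever
$n_\eps\ge\max(i,m)$. So $(x_\eps-z_\eps)_\eps$ represents
$[(x_\eps)_\eps]$, which consequently lies in $A_k$.
\end{proof}

The hypotheses served only to supply the point $u$ in the second
paragraph. This turns the theorem into a characterization, valid for
sequences that need not decrease.

\begin{cor}
Internal subsets $A_1,A_2,\dots$ of $\Gen_E$ have a common point if and
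only if there are real numbers $t_k>0$ such that
\[
(\forall n\in\N)(\exists u\in A_1\cap\dots\cap A_n)(\forall k\le n)
(p_k(u)\le\alpha^{-t_k}).
\]
\end{cor}
\begin{proof}
For sufficiency, use such a point $u$ in the proof above. For
necessity, let $u$ be a common point; the $t_k$ exist because its
representatives are moderate.
\end{proof}

\begin{rem}
1. The sets $U_{n,\eps}$ cannot be omitted from the proof. For $E=\R$,
the sets $A_{k,\eps}=\{k\eps^{1/\eps}\}$, $k\in\N$, are pairwise disjoint
for every $\eps$, although $A_k=\{0\}$ for all $k$ (compare the example
in the proof of \cite[Thm.~3.9]{OV}).\\
2. Let $X$ be a non-empty set and identify its points with the standard
unit vectors of $E=\ell^1(X)$. Two nets in $X$ define the same element
of $\Gen_E$ exactly when they agree for small $\eps$. So
Theorem~\ref{thm:saturation} includes the countable saturation of the
reduced power of $X$ modulo this relation. The proof above makes the
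same single selection as the classical argument for that special case.
\end{rem}

\section{An application}\label{sec:application}
The {\em sharp topology} on $\Gen_E$ is the metrizable group topology in
which the sets $\{u:p_k(u)\le\alpha^k\}$, $k\in\N$, form a base of
neighborhoods of $0$. It is known that $\Gen_E$ is complete
\cite{Garetto}, \cite[Prop.~5.4]{OV} and that internal sets are closed
\cite[Thm.~3.2]{OV}. The proof of the latter fact in \cite{OV} also uses
the membership criterion. Since $\Gen_E=[(E)_\eps]$ is internal, both
facts are contained in the following consequence of saturation.

\begin{prop}
Every internal subset of $\Gen_E$ is complete in the sharp topology.
\end{prop}
\begin{proof}
Let $(u_n)_{n\in\N}$ be a Cauchy sequence in $A=[(A_\eps)_\eps]$. It is
enough to find a subsequence converging in $A$, so we may assume that
$p_k(u_n-u_k)\le\alpha^{k+1}$ whenever $k\le n$. Choose representatives
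$(u_{n,\eps})_\eps$ of $u_n$ with $u_{n,\eps}\in A_\eps$ for small
$\eps$, and let
\[
B_k=[(\{a\in A_\eps:p_k(a-u_{k,\eps})\le\eps^k\})_\eps]\subseteq A.
\]
If $k\le n$, then $p_k(u_{n,\eps}-u_{k,\eps})\le2\eps^{k+1}\le\eps^k$ for
small $\eps$. Hence $u_n\in B_1\cap\dots\cap B_n$. Every $v\in B_k$
satisfies $p_k(v-u_k)\le\alpha^k$, so
$p_k(v)\le p_k(u_k)+1\le\alpha^{-t_k}$ with $t_k>0$ depending only on
$k$. The corollary provides $v\in\bigcap_{k\in\N}B_k\subseteq A$, and
$u_k\to v$ because $p_k(v-u_k)\le\alpha^k$ for all $k$.
\end{proof}

\end{document}
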